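# GENERALIZED LIE BIALGEBRAS AND CONTACT DOUBLE GROUPOIDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iglesias and Marrero integrated a generalized Lie bialgebra to a Jacobi structure on a simply connected Lie group. We carry the integration one step further. If one of the two cocycles is nonzero, the group and its dual are the sides of an explicit contact double groupoid which induces both Jacobi structures. The same is true for a Lie bialgebra when the Cartan 3-form of its double has discrete periods. This condition cannot be dropped: some Poisson Lie structures on $SL(2,\mathbb C)\times SL(2,\mathbb C)$ are induced by no contact groupoid. We also decide when the Lu–Weinstein groupoid can be prequantized, and which non-simply connected groups carry the Jacobi structure.

*Mathematics Subject Classification* (2020): 17B62, 22A22, 53D10, 53D17, 53D50.

*Key words and phrases*: Jacobi manifolds, generalized Lie bialgebras, contact groupoids, double groupoids, Poisson Lie groups, prequantization.

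## 1 Introduction

A generalized Lie bialgebra $((\mathfrak g,\phi_0),(\mathfrak g^*,X_0))$ consists of two Lie algebras in duality and a 1-cocycle on each, subject to compatibility conditions. When both cocycles vanish it is a Lie bialgebra. The main theorem of Iglesias and Marrero in [12] states that the simply connected group $G$ of $\mathfrak g$ carries a Jacobi structure with this infinitesimal invariant. It extends Drinfeld's theorem on Poisson Lie groups [7], and was later generalized to source simply connected groupoids [13]. Fernández-Melgarejo and Sakatani [8] obtained the Jacobi structure from a Leibniz algebra which replaces the Drinfeld double.

For Lie bialgebras a second integration is known: Lu and Weinstein [16] showed that $G$ and its dual $G^*$ are the sides of a symplectic double groupoid. The global object behind a Jacobi manifold, however, is a contact groupoid [14]. Crainic and Zhu [5] proved that one exists exactly when the Poissonization is integrable. They also showed that a Poisson manifold with a symplectic groupoid has a contact groupoid only under a further condition on periods.

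Here we strengthen the theorem of [12] by constructing a single contact manifold which is a groupoid over both $G$ and $G^*$ and induces both Jacobi structures (Theorem 4.2). No hypothesis is needed when $(\phi_0,X_0)\neq(0,0)$. For a Lie bialgebra we assume that the group $\mathcal P$ of periods of the Cartan 3-form of the double is discrete. No weaker condition on $\mathcal P$ suffices: every non-discrete finitely generated subgroup of $\mathbb R$ occurs for a Poisson Lie group which has no contact groupoid at all (Theorem 6.1).

The closest earlier result is due to Álvarez [2]. He extended the Lu–Weinstein construction to Lie bialgebroids whose Courant algebroid is transitive and has integrable Atiyah algebroid. When $(\phi_0,X_0)\neq(0,0)$, Poissonization leads to a transitive Courant algebroid over $\mathbb R$. So the bare integrability of $G$ in that case should be credited to [2] and [5], and our contribution there is a direct construction with a one-line formula for the contact form. For a Lie bialgebra the anchor over $\mathbb R$ is zero and this route is closed. In that case we use the Wess–Zumino term [20]. Related prequantization ideas appear in [15, 18, 19], and [6] relates the Lu–Weinstein groupoid to the classifying space of the double. We have not found the contact double groupoid, the criterion of Section 5 or the counterexamples in the literature.

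Section 2 fixes the definitions and recalls the double. In Section 3 we replace simple connectedness, in the theorem of [12], by a necessary and sufficient condition. Section 4 contains the construction of the contact double groupoid. In Section 5 we find, for every Lie bialgebra, the exact obstruction to prequantizing the Lu–Weinstein groupoid. Section 6 treats the counterexamples and the compact case. An Appendix proves the identities on singular chains used in Section 4.

**Notation:** Simply connected groups are connected, and $\mathfrak e$ is the identity element. We write $\bar X$ and $\tilde X$ for the left and right invariant vector fields defined by $X$. For a 2-vector $P$ we put $\#_P\alpha=P(\alpha,\cdot)$, and on a Lie group $P_r(g)=(R_{g^{-1}})_*P(g)$. Wedge products carry no factorials. Thus, for 1-forms with values in a space with a bilinear form,
$$\langle\mu\wedge\nu\rangle(V,V')=\langle\mu V,\nu V'\rangle-\langle\mu V',\nu V\rangle .$$

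## 2 Contact groupoids and the double of a generalized Lie bialgebra

### 2.1 Jacobi structures and contact groupoids

Given a 2-vector $\Lambda$ and a vector field $E$ on $M$, put
$$X_f=\#_\Lambda df+fE,\qquad \{f,f'\}=X_f(f')-f'X_1(f).\tag{2.1}$$
The pair $(\Lambda,E)$ is a *Jacobi structure* if this bracket satisfies the Jacobi identity. A contact form $\eta$ defines a Jacobi structure, for which $X_F$ is characterized by
$$\eta(X_F)=F,\qquad i(X_F)d\eta+dF\ \text{ is a multiple of }\eta.\tag{2.2}$$

A *contact groupoid* is a Lie groupoid $\Gamma\rightrightarrows M$ with a contact form $\eta$ and a multiplicative function $\rho$ such that
$$(x\cdot x')^*\eta=x^*\eta+e^{\rho(x)}\,x'^*\eta$$
for all composable smooth maps $x,x'$ into $\Gamma$. It *integrates* $(\Lambda,E)$ if its target map $\mathbf t$ projects $X_{f\circ\mathbf t}$ to $-X_f$ for every $f\in C^\infty(M)$. Its Lie algebroid is then isomorphic to the Lie algebroid $T^*M\times\mathbb R$ of the Jacobi structure [14, 5].

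A *double Lie groupoid* with sides the Lie groups $G$ and $G^*$ is a manifold $\Gamma$ with Lie groupoid structures $(\Gamma,\cdot)\rightrightarrows G$ and $(\Gamma,*)\rightrightarrows G^*$ subject to three conditions. The source and target of each structure are homomorphisms for the other product. The interchange law
$$(x_{11}\cdot x_{12})*(x_{21}\cdot x_{22})=(x_{11}*x_{21})\cdot(x_{12}*x_{22})$$
holds. Finally, the two source maps define a submersion $\Gamma\to G\times G^*$, which, as in [16], need not be onto.

### 2.2 The double

Let $\mathfrak g$ and $\mathfrak g^*$ be finite-dimensional real Lie algebras in duality, with 1-cocycles $\phi_0\in\mathfrak g^*$ and $X_0\in\mathfrak g$. Put
$$d_*X(\alpha,\beta)=-[\alpha,\beta](X),\qquad \epsilon(X)=-d_*X-X_0\wedge X .$$

**Definition 2.1** [11]. The pair $((\mathfrak g,\phi_0),(\mathfrak g^*,X_0))$ is a *generalized Lie bialgebra* if $\epsilon:\mathfrak g\to\wedge^2\mathfrak g$ is a 1-cocycle for the representation $X\mapsto ad_X-\phi_0(X)$, and
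$$\phi_0(X_0)=0,\qquad \#_{d_*X}\phi_0+[X_0,X]=0\quad\text{for all }X\in\mathfrak g.\tag{2.3}$$

On $\mathfrak d=\mathfrak g\oplus\mathfrak g^*$ take the form $\langle X+\alpha,Y+\beta\rangle=\alpha(Y)+\beta(X)$ and the null vector $\theta=X_0+\phi_0$. Extend the two Lie brackets to a product on $\mathfrak d$ by
$$X\circ\alpha=\#_{\epsilon(X)}\alpha-\alpha([X,\cdot])+\phi_0(X)\alpha,\qquad \alpha\circ X=\alpha(X)\theta-X\circ\alpha.\tag{2.4}$$
The next result is known ([8]; see also [9]). We prove it in order to fix the signs.

**Proposition 2.2.** *For $a,b,c\in\mathfrak d$,*
$$a\circ b+b\circ a=\langle a,b\rangle\theta,\qquad \langle a\circ b,c\rangle+\langle b,a\circ c\rangle=\langle\theta,a\rangle\langle b,c\rangle,\tag{2.5}$$
$$\theta\circ a=0,\qquad a\circ\theta=\langle\theta,a\rangle\theta,\qquad\langle\theta,a\circ b\rangle=0,\tag{2.6}$$
$$a\circ(b\circ c)=(a\circ b)\circ c+b\circ(a\circ c).\tag{2.7}$$

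*Proof:* The identities (2.5) are read off from (2.4), taking each argument in $\mathfrak g$ or $\mathfrak g^*$.

By (2.3), $X\circ\phi_0=[X_0,X]+\phi_0(X)\theta$, so $\theta\circ X=0$. Then $\theta\circ\alpha$ is orthogonal to $\mathfrak g$ by (2.5), and to $\mathfrak g^*$ because $\epsilon(X_0)=0$. This proves the first identity in (2.6), and the other two follow from (2.5).

By (2.5) and (2.6), the expression
$$\langle a\circ(b\circ c)-b\circ(a\circ c)-(a\circ b)\circ c,\ c'\rangle$$
is skew in $(a,b)$, in $(b,c)$ and in $(c,c')$. It is therefore alternating. It vanishes if three arguments lie in $\mathfrak g$, or three in $\mathfrak g^*$, by the Jacobi identities. On $(X,Y,\alpha,\beta)$ its value is
$$\big((ad_X-\phi_0(X))\epsilon(Y)-(ad_Y-\phi_0(Y))\epsilon(X)-\epsilon([X,Y])\big)(\alpha,\beta)=0.\qquad\square$$

The two brackets and (2.5) determine $\circ$. Hence the dual pair $((\mathfrak g^*,X_0),(\mathfrak g,\phi_0))$, which is a generalized Lie bialgebra by [11], has the same double.

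The quotient $\mathfrak l=\mathfrak d/\mathbb R\theta$ is a Lie algebra. Let $G$, $G^*$ and $L$ be the simply connected groups of $\mathfrak g$, $\mathfrak g^*$ and $\mathfrak l$. There are homomorphisms $G\to L$ and $G^*\to L$, not necessarily injective, which we omit from the notation. The operators $a\circ\cdot$ integrate to an action of $L$ on $\mathfrak d$ by automorphisms of $\circ$. It induces the adjoint action on $\mathfrak l$ and satisfies
$$\langle\ell a,\ell b\rangle=e^{\chi(\ell)}\langle a,b\rangle,\qquad \ell\,\theta=e^{\chi(\ell)}\theta,\tag{2.8}$$
where $\chi:L\to\mathbb R$ is the homomorphism with derivative $\langle\theta,\cdot\rangle$. We denote by $\sigma$ and $\tau$ the pull-backs of $\chi$ to $G$ and $G^*$.

**Definition 2.3.** Suppose that $\theta=0$. The *Cartan form* is the closed bi-invariant 3-form on $L$ given by $\Omega(a,b,c)=\frac12\langle[a,b],c\rangle$. The *period group* $\mathcal P\subset\mathbb R$ is the finitely generated group of its integrals over $H_3(L;\mathbb Z)$.

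The pull-backs of $\Omega$ to $G$ and $G^*$ vanish, since $\mathfrak g$ and $\mathfrak g^*$ are isotropic subalgebras.

## 3 Jacobi structures on arbitrary connected Lie groups

We first state the theorem which is to be improved.

**Theorem 3.1** (Iglesias–Marrero [12]). *There is a unique 2-vector $\Lambda$ on $G$ such that*
$$\Lambda_r(gh)=\Lambda_r(g)+e^{-\sigma(g)}Ad_g\Lambda_r(h),\qquad (d\Lambda_r)(\mathfrak e)=\epsilon.\tag{3.1}$$
*It satisfies $\#_\Lambda d\sigma=\tilde X_0-e^{-\sigma}\bar X_0$, and together with $E=-\tilde X_0$ it is a Jacobi structure.*

We write $(\Lambda_*,E_*)$ for the corresponding structure on $G^*$. The following description of $\Lambda$ is essentially that of [8].

**Lemma 3.2.** *For $g\in G$ and $\alpha\in\mathfrak g^*$, put $\alpha^g=e^{\sigma(g)}\alpha(Ad_{g^{-1}}\cdot)$. Then $g\alpha=\alpha^g+\#_{\Lambda_r(g)}\alpha^g$. In particular,*
$$g\,\mathfrak g^*=\{\alpha+\#_{\Lambda_r(g)}\alpha:\ \alpha\in\mathfrak g^*\}.$$

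*Proof:* By (2.4), $g$ acts on $\mathfrak g$ by $Ad_g$ and on $\mathfrak d/\mathfrak g$ by $\alpha\mapsto\alpha^g$. The subspace $g\mathfrak g^*$ is an isotropic complement of $\mathfrak g$, so $g\alpha=\alpha^g+\#_{\Pi(g)}\alpha^g$ for a unique $\Pi(g)\in\wedge^2\mathfrak g$. Comparing $(gh)\alpha$ with $g(h\alpha)$ shows that $\Pi$ satisfies the first equation in (3.1). Differentiating at $\mathfrak e$ and using (2.4) gives the second. Hence $\Pi=\Lambda_r$. $\square$

**Theorem 3.3.** *Let $G'$ be any connected Lie group with Lie algebra $\mathfrak g$, and let $\mathfrak t$ be the Lie algebra of a maximal compact torus $T\subset G'$. The conclusion of Theorem 3.1 holds on $G'$, for a homomorphism $G'\to\mathbb R$ with derivative $\phi_0$, if and only if*
$$\phi_0(\mathfrak t)=0\qquad\text{and}\qquad\epsilon(\mathfrak t)\subset[\mathfrak t,\wedge^2\mathfrak g].\tag{3.2}$$

*Proof:* Write $G'=G/Z$ with $Z$ discrete and central. By uniqueness and (3.1), the structure exists on $G'$ exactly when $\sigma$ and $\Lambda_r$ vanish on $Z$. Since $\pi_1(T)\to\pi_1(G')$ is onto, $Z=\exp I$, where $I\subset\mathfrak t$ is the unit lattice of $T$. Thus $\sigma(Z)=0$ if and only if $\phi_0(\mathfrak t)=0$.

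Assume this. For $H\in\mathfrak t$, (3.1) gives
$$\Lambda_r(\exp H)=\int_0^1Ad_{\exp tH}\,\epsilon(H)\,dt.$$
Decompose $\wedge^2\mathfrak g_{\mathbb C}$ into weight spaces for $T$. The cocycle condition on $\mathfrak t$ reads $\lambda(H')\epsilon(H)_\lambda=\lambda(H)\epsilon(H')_\lambda$. For a weight $\lambda\neq0$ it follows that $\epsilon(H)_\lambda=\lambda(H)r_\lambda$, with $r_\lambda$ independent of $H$. This component contributes $(e^{\lambda(H)}-1)r_\lambda$ to the integral, which is zero for $H\in I$.

So $\Lambda_r(\exp H)=\epsilon(H)_0$ for $H\in I$. As $I$ spans $\mathfrak t$, the vanishing of these elements is the second condition in (3.2). $\square$

## 4 Generalized Lie bialgebras and contact double groupoids

### 4.1 Commuting squares

Following the pattern of [16], but with the group $L$ in place of the Drinfeld double, let
$$\Gamma_0=\{(g,u,v,h)\in G\times G^*\times G^*\times G:\ gu=vh\text{ in }L\}.$$
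Consider the $\mathfrak d$-valued 1-forms
$$a_1=dg\,g^{-1},\qquad a_2=g(du\,u^{-1}),\qquad b_1=dv\,v^{-1},\qquad b_2=v(dh\,h^{-1}).$$
They take values in the isotropic subspaces $\mathfrak g$, $g\mathfrak g^*$, $\mathfrak g^*$ and $v\mathfrak g$, respectively. Modulo $\theta$, the sums $a=a_1+a_2$ and $b=b_1+b_2$ are the right logarithmic derivatives of $gu$ and $vh$. Since $\mathfrak d=\mathfrak g\oplus g\mathfrak g^*=\mathfrak g^*\oplus v\mathfrak g$, both products are submersions into $L$. Hence $\Gamma_0$ is a manifold, and its tangent spaces are defined by $a-b\in\mathbb R\theta$. On $\Gamma_0$ we also have
$$g\mathfrak g^*\oplus v\mathfrak g=gu(\mathfrak g^*\oplus\mathfrak g)=\mathfrak d.\tag{4.1}$$

Define two products:
$$(g,u,v,h)\cdot(h,u',v',h')=(g,uu',vv',h'),$$
$$(g,u,v,h)*(g',u',u,h')=(gg',u',v,hh').$$
The first has target $g$ and source $h$, and the second has target $v$ and source $u$. They satisfy the interchange law. The maps $(h,u)$ and $(g,v)$ are submersions, by $\mathfrak d=\mathfrak g\oplus\mathfrak g^*$ and (4.1) respectively. So $\Gamma_0$ is a double Lie groupoid.

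From now on, $a_1,\dots,b_2$ also denote the values of these forms on a tangent vector $V$, and primes denote their values on $V'$.

**Proposition 4.1.** *Let $\Gamma\to\Gamma_0$ be a surjective submersion and $\eta$ a 1-form on $\Gamma$. Put $s=\eta(V)$. Suppose that $V\mapsto(a_1,a_2,b_1,b_2,s)$ identifies each tangent space of $\Gamma$ with the space of solutions of*
$$a_1+a_2-b_1-b_2=s\,\theta\tag{4.2}$$
*in $\mathfrak g\times g\mathfrak g^*\times\mathfrak g^*\times v\mathfrak g\times\mathbb R$, and that*
$$d\eta(V,V')=s'\langle\theta,a\rangle-\langle a_1',a_2\rangle+\langle b_1',b_2\rangle.\tag{4.3}$$
*Then $\dim\Gamma=2\dim\mathfrak g+1$ and $\eta$ is a contact form. Moreover, $g$ projects $X_{f\circ g}$ to $-X_f$ for $f\in C^\infty(G)$, and $v$ projects $X_{f\circ v}$ to $X_f$ for $f\in C^\infty(G^*)$.*

*Proof:* By (4.1), the components $(a_1,b_1,s)$ are free coordinates on the tangent space. This gives the dimension.

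Suppose that $s=0$ and that $d\eta(V,V')=0$ whenever $s'=0$. Since $a_1'$ and $b_1'$ are arbitrary, (4.3) gives $a_2\in\mathfrak g\cap g\mathfrak g^*=0$ and $b_2\in\mathfrak g^*\cap v\mathfrak g=0$. Then (4.2) gives $a_1=b_1=0$. Hence $\eta$ is contact.

The components $(a_2,b_2,s)$ are also free coordinates. For $f\in C^\infty(G)$ let $\alpha=R_g^*df\in\mathfrak g^*$, so that $d(f\circ g)(V')=\langle a_1',\alpha\rangle$. By Lemma 3.2 we may take
$$a_2=\alpha+\#_{\Lambda_r(g)}\alpha,\qquad b_2=0,\qquad s=f(g).$$
By (2.2) and (4.3), this vector is $X_{f\circ g}$. The $\mathfrak g$-component of (4.2) gives $a_1=f(g)X_0-\#_{\Lambda_r(g)}\alpha$, whose right translate is $-X_f$.

For $f\in C^\infty(G^*)$ let $X=R_v^*df\in\mathfrak g$. In the same way, $X_{f\circ v}$ has
$$a_2=0,\qquad b_2=-X-\#_{(\Lambda_*)_r(v)}X,\qquad s=f(v).$$
Hence $b_1=\#_{(\Lambda_*)_r(v)}X-f(v)\phi_0$, whose right translate is $X_f$. $\square$

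When $\theta=0$, the right side of (4.3) is the Lu–Weinstein symplectic form $\omega$ on $\Gamma_0$. Using $\langle a,a'\rangle=\langle b,b'\rangle$, it can be written
$$\omega=\tfrac12\langle a_1\wedge a_2\rangle-\tfrac12\langle b_1\wedge b_2\rangle.\tag{4.4}$$

### 4.2 The integration theorem

**Theorem 4.2.** *Let $((\mathfrak g,\phi_0),(\mathfrak g^*,X_0))$ be a generalized Lie bialgebra with $\dim\mathfrak g=n$. Assume that $(\phi_0,X_0)\neq(0,0)$, or else that $\mathcal P$ is discrete. Then there are a Hausdorff double Lie groupoid $\Gamma$ of dimension $2n+1$, with sides $G$ and $G^*$, and a contact form $\eta$ on $\Gamma$ with the following properties, where $g$ and $v$ denote the two target maps.*

*i) $(\Gamma\rightrightarrows G,\ \eta,\ \tau\circ v)$ is a contact groupoid integrating $(\Lambda,E)$.*

*ii) $(\Gamma\rightrightarrows G^*,\ -\eta,\ \sigma\circ g)$ is a contact groupoid integrating $(\Lambda_*,E_*)$.*

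*iii) If $G'=G/Z$ satisfies (3.2), then $Z$ acts on $\Gamma$, and $\Gamma/Z$ is a Hausdorff contact groupoid integrating the Jacobi structure of $G'$.*

*Proof:* For i) and ii) it is enough to construct a double Lie groupoid $\Gamma$ over $\Gamma_0$, and a form $\eta$ as in Proposition 4.1, such that
$$(x\cdot x')^*\eta=x^*\eta+e^{\tau(v)}x'^*\eta,\qquad (x*x')^*\eta=x^*\eta+e^{\sigma(g)}x'^*\eta,\tag{4.5}$$
where $x$ lies over $(g,u,v,h)$.

*a) The case $\theta\neq0$.*

Take $\Gamma=\Gamma_0$. The form $\mu=a-b$ has values in $\mathbb R\theta$, so we can define $\eta$ by
$$dg\,g^{-1}+g(du\,u^{-1})-dv\,v^{-1}-v(dh\,h^{-1})=\eta\,\theta.\tag{4.6}$$
The description (4.2) of the tangent spaces then holds. Substituting the two products in $\mu$ and using $gu=vh$, we get
$$(x\cdot x')^*\mu=x^*\mu+v(x'^*\mu),\qquad(x*x')^*\mu=x^*\mu+g(x'^*\mu).$$
By (2.8), this is (4.5).

The Maurer–Cartan equations and (2.5) give
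$$da(V,V')=a_1\circ a_1'+a_2\circ a_2'+a_1\circ a_2'-a_1'\circ a_2=a\circ a'-\langle a_1',a_2\rangle\theta,$$
and similarly $db(V,V')=b\circ b'-\langle b_1',b_2\rangle\theta$. Since $a=b+s\theta$, (2.6) gives $a\circ a'-b\circ b'=s'\langle\theta,a\rangle\theta$. Subtracting, we obtain (4.3).

*b) The case $\theta=0$.*

We construct $\Gamma$ as a principal bundle over $\Gamma_0$ for the Lie group $\mathbb T=\mathbb R/\mathcal P$. Chains are smooth singular chains with integer coefficients, and groups act on them by left translation. We use that a simply connected Lie group has $\pi_2=0$, and hence $H_1=H_2=0$.

*The fibres.* Let $x=(g,u,v,h)\in\Gamma_0$. For chains $\gamma=(\gamma_1,\gamma_2,\gamma_3,\gamma_4)$ in $G,G^*,G^*,G$, define a chain in $L$ by
$$j_x\gamma=\gamma_1+g\gamma_2-\gamma_3-v\gamma_4.$$
A *filling* of $x$ is a pair $F=(\gamma;C)$. Here the $\gamma_i$ are 1-chains with boundaries $g-\mathfrak e$, $u-\mathfrak e$, $v-\mathfrak e$, $h-\mathfrak e$, and $C$ is a 2-chain in $L$ with $\partial C=j_x\gamma$. For any such $\gamma$ the chain $j_x\gamma$ is a cycle, because $gu=vh$. So $\gamma$ extends to a filling.

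Given another filling $\bar F=(\bar\gamma;\bar C)$, choose 2-chains $\nu=(\nu_i)$, and then a 3-chain $D$, with
$$\bar\gamma-\gamma=\partial\nu,\qquad \bar C-C-j_x\nu=\partial D.\tag{4.7}$$
Put $\delta(F,\bar F)=\int_D\Omega\in\mathbb T$. A different $D$ changes the integral by a period. A different $\nu$ has the form $\nu+\partial\nu'$; we may then use $D-j_x\nu'$, and $\Omega$ vanishes on $j_x\nu'$. So $\delta$ is well defined, and adding the equations (4.7) shows that $\delta(F_1,F_2)+\delta(F_2,F_3)=\delta(F_1,F_3)$.

The fibre of $\Gamma$ over $x$ is the set of classes $[F,t]$, with $t\in\mathbb T$, for the relation
$$[F,t]=[\bar F,\,t-\delta(F,\bar F)].$$

*The smooth structure and the form.* Let $x:S\to\Gamma_0$ be smooth, with $S\subset\mathbb R^N$ open and convex. The preceding steps can be repeated with the $S$-chains of the Appendix. Thus $x$ has smooth families of fillings, and for two families $\delta$ is a smooth function on $S$. Taking charts for $x$, we obtain local trivializations which make $\Gamma$ a principal $\mathbb T$-bundle. In particular, $\Gamma$ is Hausdorff.

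Let $\vartheta_C$ be the 1-form on $S$ defined in the Appendix. By (4.7) and Lemma A.1 i)–iii), $\vartheta_{\bar C}=\vartheta_C+d\delta(F,\bar F)$. So there is a connection form $\eta$ on $\Gamma$ such that
$$[F,t]^*\eta=dt+\vartheta_C\tag{4.8}$$
in these trivializations. The formula then holds for every smooth family, by local comparison with a family pulled back from a chart.

By Lemma A.1 iv), the curvature is $-\int_{j_x\gamma}\langle y',dy\rangle$. The chains $\gamma_1$ and $\gamma_3$ contribute zero, by isotropy. On $g\gamma_2$, both $y'-a_1'$ and $dy$ have values in $g\mathfrak g^*$, and $\int dy=a_2$. So this chain contributes $-\langle a_1',a_2\rangle$. In the same way, $-v\gamma_4$ contributes $\langle b_1',b_2\rangle$. This proves (4.3). The description (4.2) holds because $\eta$ is a connection form.

*The products.* If $x\cdot x'$ is defined, choose representatives with $\gamma_4=\gamma_1'$ and put
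$$[F,t]\cdot[F',t']=[(\gamma_1,\ \gamma_2+u\gamma_2',\ \gamma_3+v\gamma_3',\ \gamma_4';\ C+vC'),\ t+t'].$$
If $x*x'$ is defined, choose representatives with $\gamma_2=\gamma_3'$ and put
$$[F,t]*[F',t']=[(\gamma_1+g\gamma_1',\ \gamma_2',\ \gamma_3,\ \gamma_4+h\gamma_4';\ C+gC'),\ t+t'].$$
In each case the common edge cancels, so we obtain a filling of the product.

When the representatives in the first formula are changed, we may take $\nu_4=\nu_1'$ in (4.7). Then $D+vD'$ compares the two product fillings. Since $\Omega$ is left invariant, the values of $\delta$ add, and the product is well defined. For the second formula take $\nu_2=\nu_3'$ and $D+gD'$.

Both products are associative on representatives. For the interchange law, choose representatives which match along the four inner edges, and let $x_{11}$ lie over $(g,u,v,h)$. The two sides have the same edges, and their 2-chains are
$$C_{11}+vC_{12}+g(C_{21}+uC_{22})\quad\text{and}\quad C_{11}+gC_{21}+v(C_{12}+hC_{22}).$$
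These agree because $gu=vh$.

For the first product the units are $1_g=[(\gamma_1,0,0,\gamma_1;0),0]$, and the inverse of $[F,t]$ is
$$[(\gamma_4,-u^{-1}\gamma_2,-v^{-1}\gamma_3,\gamma_1;-v^{-1}C),-t].$$
For the second the units are $[(0,\gamma_2,\gamma_2,0;0),0]$, and the inverse is
$$[(-g^{-1}\gamma_1,\gamma_3,\gamma_2,-h^{-1}\gamma_4;-g^{-1}C),-t].$$
All these formulas apply to smooth families, so the structure maps are smooth. Finally, (4.5) follows from (4.8) and Lemma A.1 i), since here $\sigma=\tau=0$. This proves i) and ii).

*c) Passage to $G'$.*

Let $z\in Z$. Then $Ad_z=\mathrm{id}$, $\sigma(z)=0$ and $\Lambda_r(z)=0$. By Lemma 3.2, $z$ acts trivially on $\mathfrak d$, so its image in $L$ is central.

The map $v\mapsto(z,v,v,z)\in\Gamma_0$ has a unique lift $\hat z:G^*\to\Gamma$ with $\hat z^*\eta=0$ and $\hat z(\mathfrak e)=1_z$. In case a) this follows from (4.6). In case b) the map pulls $\omega$ back to zero, and $G^*$ is simply connected. By uniqueness of horizontal lifts and (4.5),
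$$\hat z(v)\cdot\hat z(v')=\hat z(vv'),\qquad \hat z_1(v)*\hat z_2(v)=\widehat{z_1z_2}(v).$$
Consequently $x\mapsto\hat z(v)*x$ is an action of $Z$ on $\Gamma$, covering $(g,u,v,h)\mapsto(zg,u,v,zh)$. It preserves the first product by the interchange law, and it preserves $\eta$ by (4.5). It also preserves $\tau\circ v$. It is free and proper because it covers translation by $Z$ on $G$. The quotient is therefore the required groupoid. $\square$

**Remark 4.3.** The proof uses $\Lambda$ only through Lemma 3.2, which can serve as its definition. By (2.1) and Proposition 4.1,
$$\{f\circ g,f'\circ g\}=-\{f,f'\}\circ g,$$
so the Jacobi identity on $G$ follows from that on $\Gamma$. The formula for $\#_\Lambda d\sigma$ is the $\mathfrak g$-component of $g\theta=e^{\sigma(g)}\theta$. Thus Theorem 4.2 contains Theorem 3.1 in every case not already covered by Drinfeld's theorem.

**Example 4.4.** Let $\mathfrak g=\mathbb R$, $X_0=1$ and $\phi_0=0$. Then $L=G^*=\mathbb R$ and $\Gamma=\{(g,v,v,h)\}\cong\mathbb R^3$. Formula (4.6) gives $\eta=dg-e^v\,dh$.

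## 5 The period obstruction for Lie bialgebras

In this Section $\theta=0$ and $A\subset\mathbb R$ is a discrete subgroup. An *$A$-prequantization* of $\Gamma_0\rightrightarrows G$ is a principal $\mathbb R/A$-bundle $\Gamma\to\Gamma_0$ with a connection form $\eta$ of curvature $\omega$ and a Lie groupoid structure over $G$ covering that of $\Gamma_0$. We require the product to be equivariant in each factor and to satisfy $(x\cdot x')^*\eta=x^*\eta+x'^*\eta$. By Proposition 4.1, it is a contact groupoid integrating $(\Lambda,0)$.

The next proof uses bundle gerbes [17], in the spirit of [15].

**Theorem 5.1.** *For any Lie bialgebra, an $A$-prequantization exists if and only if $A$ contains the periods of $\Omega$ on the open set $W=G^*GG^*\subset L$.*

*Proof:* For maps $p_1,\dots,p_k$ into $L$, put
$$B(p_1,\dots,p_k)=\tfrac12\sum_{i<j}\langle\mu_i\wedge\mu_j\rangle,\qquad\mu_i=p_1\cdots p_{i-1}(dp_i\,p_i^{-1}).$$
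Replacing two adjacent maps $p_i,p_{i+1}$ by their product lowers $B$ by $B(p_i,p_{i+1})$. This amount is zero if both come from $G^*$. The Maurer–Cartan equations give the Polyakov–Wiegmann identity
$$(pq)^*\Omega=p^*\Omega+q^*\Omega-dB(p,q).$$

Let $Y=G^*\times G\times G^*$, let $m:Y\to W$ be the surjective submersion $(v,g,u)\mapsto vgu$, and let $\beta=B(v,g,u)$. Then $d\beta=-m^*\Omega$. The map
$$x:Y\times_WY\to\Gamma_0,\qquad\big((v,g,u),(v',g',u')\big)\mapsto(g,\ uu'^{-1},\ v^{-1}v',\ g')$$
is a groupoid morphism. With $\ell=guu'^{-1}=v^{-1}v'g'$, the rule above gives
$$\mathrm{pr}_1^*\beta=B(g,uu'^{-1})+B(v,\ell,u'),\qquad \mathrm{pr}_2^*\beta=B(v^{-1}v',g')+B(v,\ell,u').$$
By (4.4),
$$\mathrm{pr}_1^*\beta-\mathrm{pr}_2^*\beta=x^*\omega.\tag{5.1}$$

Suppose that $\Gamma$ exists. Choose a good cover $(U_i)$ of $W$ with sections $y_i$ of $m$, and lifts $x_{ij}$ of $x(y_i,y_j)$ to $\Gamma$. Then $x_{ij}\cdot x_{jk}=x_{ik}+f_{ijk}$ for smooth real functions $f_{ijk}$. By associativity, the Čech coboundary of $f$ has values in $A$. Moreover,
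$$-\Omega=d(y_i^*\beta),\qquad y_i^*\beta-y_j^*\beta=d(x_{ij}^*\eta),\qquad x_{ij}^*\eta+x_{jk}^*\eta-x_{ik}^*\eta=df_{ijk}.$$
So the Čech–de Rham isomorphism represents the class of $\Omega|_W$ by an $A$-valued cocycle, and its periods lie in $A$.

For the converse we use two standard facts [3, 17]. A closed 3-form with periods in $A$ is the curvature of an $\mathbb R/A$-gerbe with connection and curving. The isomorphism classes of such gerbes with a given curvature form a torsor over $H^2(\,\cdot\,;\mathbb R/A)$.

Take a gerbe on $W$ with curvature $-\Omega$. Since $Y$ is 2-connected, its pull-back to $Y$ is isomorphic to the trivial gerbe with curving $\beta$. Comparing the two pull-backs of this isomorphism gives a principal $\mathbb R/A$-bundle $Q\to Y\times_WY$. It has a connection with curvature (5.1) and a groupoid product which preserves the connection.

The group $K=G^*\times G^*$ acts on $Y$ by left translation on the first factor and right translation on the last. For the diagonal action, $x$ is a trivial principal $K$-bundle. Since the curvature is $x^*\omega$, the horizontal lifts of the infinitesimal generators form a Lie algebra action on $Q$ which preserves the connection. They are complete and $K$ is simply connected, so they integrate to an action of $K$. This action respects the product, because products of horizontal curves are horizontal. Then $Q/K$ is an $A$-prequantization. $\square$

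A complex Lie bialgebra is regarded as a real one by taking the real part of the pairing.

**Corollary 5.2.** *For a complex Lie bialgebra, an $A$-prequantization exists if and only if $\mathcal P\subset A$. In particular, one exists for some $A$ if and only if $\mathcal P$ is discrete.*

*Proof:* The set $U=\{\ell\in L:\mathfrak g\oplus\ell\mathfrak g^*=\mathfrak d\}$ is the complement of the zero set of a nonzero holomorphic function. It is therefore connected, open and dense. It is a union of double cosets $G\ell G^*$, each of which is open, so $U=GG^*$. For every $\ell\in L$ the sets $U\ell$ and $U$ meet. Hence $L=U^{-1}U=W$, and Theorem 5.1 applies. $\square$

## 6 Examples

### 6.1 Poisson Lie groups without a contact groupoid

Section 5 concerns contact groupoids lying over $\Gamma_0$. We now exclude all contact groupoids.

We use the obstruction of Almeida and Molino [1], in the vector-valued form given by [4, Lemma 3.6 and Theorem 4.1]. Suppose that a Lie algebroid restricts over a leaf $N$ to $TN\times V$, where $V$ is a vector space, with bracket
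$$[(X,f),(Y,f')]=([X,Y],\ Xf'-Yf+\varpi(X,Y))\tag{6.1}$$
for a closed $V$-valued 2-form $\varpi$. If the Lie algebroid is integrable, then the integrals of $\varpi$ over $\pi_2(N)$ form a discrete subgroup of $V$.

**Theorem 6.1.** *Every finitely generated subgroup of $\mathbb R$ which is not discrete is the period group of a Lie bialgebra whose Poisson Lie group $G$ is integrated by no contact groupoid, Hausdorff or not. If the subgroup has $m$ nonzero generators, one can take $G=SL(2,\mathbb C)^m$.*

*Proof:* For $\lambda\in\mathbb R\setminus\{0\}$ consider the standard Manin triple on $\mathfrak d=\mathfrak{sl}(2,\mathbb C)\oplus\mathfrak{sl}(2,\mathbb C)$, with the form $\lambda\,\mathrm{Re}\langle\,,\rangle_{\mathbb C}$, where
$$\langle(X_1,X_2),(Y_1,Y_2)\rangle_{\mathbb C}=\tfrac12(\operatorname{tr}X_1Y_1-\operatorname{tr}X_2Y_2).$$
Here $\mathfrak g$ is the diagonal. With $e_+,e_-,H$ the usual basis, $\mathfrak g^*$ is the complex span of $(e_+,0)$, $(0,e_-)$ and $(H,-H)$.

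*The period group.* The group $H_3(L)$ is generated by the two copies of $SU(2)$. View $SU(2)$ as the unit quaternions, a sphere of volume $2\pi^2$. On the orthonormal frame $\mathbf i,\mathbf j,\mathbf k$, the form $\Omega$ has the value $\pm\frac\lambda4\operatorname{tr}([\mathbf i,\mathbf j]\mathbf k)=\mp\lambda$. So $\mathcal P=2\pi^2\lambda\mathbb Z$.

*The Poisson structure.* Use $\langle\,,\rangle_{\mathbb C}$ to identify the antidiagonal, which is $G$-invariant, with the complex dual of $\mathfrak g$. Then $\mathfrak g^*$ is the graph of $-\#_r$, with $r=e_+\wedge e_-$. Hence $g\mathfrak g^*$ is the graph over $\mathfrak g^*$ of $\#_{r-Ad_gr}$. By Lemma 3.2,
$$\#_\Lambda(\lambda\,\mathrm{Re}\,\alpha)=\#_P\alpha$$
for complex linear covectors $\alpha$, where $P=\tilde e_+\wedge\tilde e_--\bar e_+\wedge\bar e_-$ is holomorphic. So $\Lambda$ and $P$ have the same leaves, and the symplectic forms of $\Lambda$ are $\lambda$ times the real parts of those of $P$. For the entries of $\begin{pmatrix}z_1&z_2\\z_3&z_4\end{pmatrix}$, the brackets of $P$ are
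$$\{z_1,z_i\}=z_1z_i,\quad\{z_i,z_4\}=z_iz_4\quad(i=2,3),\qquad\{z_2,z_3\}=0,\qquad\{z_1,z_4\}=2z_2z_3.$$

Where $z_2z_3\neq0$, the tensor $P$ does not vanish and $z_2/z_3$ is a Casimir function. Thus the connected surface $N=\{z_3=-z_2\neq0\}$ is a leaf. Where $z_1\neq0$, its holomorphic symplectic form is
$$\omega_N=\pm\frac{dz_1\wedge dz_2}{z_1z_2}.$$
The maps $(z_1,z_2,z_3,z_4)\mapsto(z_1,\zeta z_2,\zeta^{-1}z_3,z_4)$ preserve the brackets. For $\zeta$ in a small disc $O$ about $1$, they identify a neighbourhood of $N$ with $N\times O$, where $O$ has the zero Poisson structure.

*A sphere in the leaf.* Map $S^2=\{(w,t)\in\mathbb C\times\mathbb R:|w|^2+t^2=1\}$ into $N$ by
$$z_1=w,\qquad z_2=-z_3=e^{i\pi(t+1)/2},\qquad z_4=\bar w\,\frac{1-e^{i\pi(t+1)}}{1-t^2}.$$
The last quotient is smooth at $t=\pm1$, and $z_1z_4-z_2z_3=1$. Away from the poles, $\omega_N$ pulls back to $\mp\frac\pi2\,d(\arg w)\wedge dt$. So the integral of $\lambda\,\mathrm{Re}\,\omega_N$ over this sphere is $\pm2\pi^2\lambda$.

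*The product.* Write the given generators as $2\pi^2\lambda_1,\dots,2\pi^2\lambda_m$, and take the direct sum of the corresponding Lie bialgebras. Its period group is the given group. On a Poisson manifold, the Lie algebroid $T^*G\times\mathbb R$ has the bracket [14]
$$[(\alpha,f),(\beta,f')]=\big([\alpha,\beta]_\Lambda,\ (\#_\Lambda\alpha)f'-(\#_\Lambda\beta)f-\Lambda(\alpha,\beta)\big),$$
where $[\,,]_\Lambda$ is the usual bracket of 1-forms. Near the leaf $N^m$, the Poisson manifold is the product $N^m\times O^m$. So the restriction to the leaf has the form (6.1), with
$$V=\mathbb R^{2m}\oplus\mathbb R,\qquad\varpi=\Big(0,\ \pm\sum_j\lambda_j\,\mathrm{pr}_j^*\mathrm{Re}\,\omega_N\Big).$$
The spherical periods of $\varpi$ contain $\{0\}\times\mathcal P$, which is not discrete. Hence the Lie algebroid is not integrable. $\square$

For instance, $\lambda_1=1$ and $\lambda_2=\sqrt2$ give such a structure on $SL(2,\mathbb C)\times SL(2,\mathbb C)$. Each factor separately has a contact double groupoid, by Theorem 4.2.

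**Remark 6.2.** Theorem 6.1 shows that the hypothesis of Theorem 4.2 is the best one that can be stated in terms of $\mathcal P$. We do not claim that every Lie bialgebra with non-discrete $\mathcal P$ fails to have a contact groupoid.

### 6.2 The compact case

The compact generalized Lie bialgebras, which were studied in [12], are never obstructed.

**Corollary 6.3.** *If $\mathfrak g$ is a compact Lie algebra, the conclusions of Theorem 4.2 hold for every generalized Lie bialgebra $((\mathfrak g,\phi_0),(\mathfrak g^*,X_0))$.*

*Proof:* We may assume that $\theta=0$. We use the usual completeness argument for dressing transformations (compare [10]). Write $G=K\times\mathfrak z$, with $K$ compact and $\mathfrak z$ the centre of $\mathfrak g$. By (3.1),
$$\Lambda_r(k\exp H)=\Lambda_r(k)+Ad_k\,\epsilon(H)\qquad(k\in K,\ H\in\mathfrak z).$$
So $\Lambda_r$ grows at most linearly for a bi-invariant metric.

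Let $\ell(t)$ be a smooth path in $L$, with $\dot\ell\ell^{-1}=X+\alpha$. By Lemma 3.2, lifting it through the local diffeomorphism $G\times G^*\to L$ means solving
$$\dot gg^{-1}=X-\#_{\Lambda_r(g)}\alpha,\qquad \dot uu^{-1}=\alpha(Ad_g\,\cdot).$$
The first equation has global solutions by the growth estimate. The second then does too, being right invariant. So $G\times G^*\to L$ is a covering, and hence a diffeomorphism. By the Künneth formula $H_3(L)=H_3(G)\oplus H_3(G^*)$, and therefore $\mathcal P=0$. $\square$

## Appendix. Smooth families of chains

Let $S\subset\mathbb R^N$ be open and convex. An *$S$-chain* of degree $k$ in a manifold $M$ is an integer combination of smooth maps $S\times\Delta^k\to M$, where $\Delta^k$ is the standard simplex. The boundary is taken along the simplex. The prism operator of a linear contraction of $S$ shows that this complex is chain homotopy equivalent to the smooth singular complex of $M$.

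Assume that $\theta=0$, and let $C$ be an $S$-chain of degree 2 in $L$. For constant vector fields $\xi,\xi'$ on $S$, put on each simplex
$$\kappa=(dC)C^{-1},\qquad y=(\partial_\xi C)C^{-1},\qquad y'=(\partial_{\xi'}C)C^{-1}.$$
Here, and inside the integrals below, $d$ is taken along the simplex. Define a 1-form on $S$, additive in $C$, by
$$\vartheta_C(\xi)=\frac12\int_C\langle\kappa\wedge dy\rangle.$$

**Lemma A.1.**

*i) $\vartheta_{kC}=\vartheta_C$ for every smooth map $k:S\to L$.*

*ii) $\vartheta_C=0$ if $C$ is the image of an $S$-chain in $G$ or in $G^*$.*

*iii) $\vartheta_{\partial D}$ is the differential of the function $\int_D\Omega$, for every $S$-chain $D$ of degree 3.*

*iv) $(d\vartheta_C)(\xi,\xi')=-\int_{\partial C}\langle y',dy\rangle$.*

*Proof:* Translation by $k$ replaces $\kappa$ and $dy$ by $Ad_k\kappa$ and $Ad_k\,dy$, which proves i). Part ii) holds because $\mathfrak g$ and $\mathfrak g^*$ are isotropic.

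By the Maurer–Cartan equation, the contraction of the pull-back of $\Omega$ with $\xi$ restricts on a simplex to $\frac12\langle y,d\kappa\rangle$. This differs from $\frac12\langle\kappa\wedge dy\rangle$ by $\frac12d\langle y,\kappa\rangle$, whose integral over $\partial D$ is zero. Since $\Omega$ is closed, Cartan's formula and Stokes' theorem give
$$\vartheta_{\partial D}(\xi)=\int_{\partial D}i(\xi)\Omega=\partial_\xi\int_D\Omega.$$
This is iii).

The Maurer–Cartan equation also gives $\partial_\xi\kappa=dy+[y,\kappa]$ and $\partial_\xi y'-\partial_{\xi'}y=[y,y']$. Therefore
$$2(d\vartheta_C)(\xi,\xi')=\int_C\Big(\langle(dy+[y,\kappa])\wedge dy'\rangle-\langle(dy'+[y',\kappa])\wedge dy\rangle+\langle\kappa\wedge d[y,y']\rangle\Big).$$
The terms containing $\kappa$ cancel, by invariance of the form. What remains is $2\int_C\langle dy\wedge dy'\rangle$, and Stokes' theorem gives iv). $\square$
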